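\documentclass[pra,aps,onecolumn,longbibliography,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Sharp limits on the transverse instability of stripe solitons,\\ from the Kerr limit to full saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent A stripe soliton in a bulk medium survives only over the gain length of its transverse instability. Saturation is known to weaken the instability, but the size of the effect has been computed only model by model. We determine its exact range in terms of the scale-invariant product $\Gamma=g\Delta x^2$ of peak gain and squared intensity width. Every local self-focusing medium has $\Gamma>\Gamma_\infty\simeq1.386$, a constant fixed by an exactly solvable dispersion relation. Every saturable (concave) response has $\Gamma\le\Gamma_K$, where $4.66<\Gamma_K<5$ is the Kerr value. Both bounds are optimal: along the existence curve of photorefractive solitons in potassium-lithium-tantalate-niobate (KLTN), $\Gamma$ decreases strictly from $\Gamma_K$ to $\Gamma_\infty$. The recently observed Kerr stripes are thus the most unstable ones of their width among all saturable media, and no saturation law can extend their gain length by a factor of $3.7$.
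\end{abstract}

\maketitle

{\bf Introduction.} A soliton that is stable in one dimension is often unstable when it is extended along a second one. For the bright stripe of the nonlinear Schr\"odinger equation, this transverse instability (TI) was found by Zakharov and Rubenchik \cite{ZR}. Its growth rate has since been studied through expansions at the edges of the unstable band \cite{ZR,KP} and through variational principles \cite{LS}. Rigorous work has established nonlinear instability \cite{RT} and thresholds in confined geometries \cite{KST}. What decides whether a stripe can be observed, however, is the peak gain, for which no closed form is known even in the Kerr case.

Photorefractive (PR) crystals are a standard setting for this question. Saturated PR stripes propagate without breaking up \cite{Kos}, and calculations for specific models show that saturation suppresses TI \cite{AKN,Muss}. Kerr stripes in bulk were instead stabilized by making the light partially incoherent \cite{Anast}. Recently, Falsi {\it et al.} \cite{Falsi} observed coherent stripes deep in the Kerr limit in KLTN. They derived the existence curve in closed form and explained the absence of break-up by computing the TI gain numerically. In their units the gain is small at both low and high amplitude and peaks in between. A non-monotonic gain has also been computed for the ponderomotive nonlinearity \cite{Camp}. These studies leave open which stripe of a given physical width is the most robust, which is the least, and how much can be gained by changing the material.

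We answer these questions analytically. With $g$ the peak gain and $\Delta x$ the intensity full width at half maximum (FWHM), we prove that
\begin{equation}\label{main}
1.386\simeq\Gamma_\infty<\Gamma\equiv g\,\Delta x^2\le\Gamma_K<5 .
\end{equation}
The lower bound holds for all local self-focusing media. The upper bound holds for all saturable ones, with equality only for the Kerr law. We also prove that in the model of Ref.~\cite{Falsi}, $\Gamma$ falls strictly monotonically from $\Gamma_K$ to $\Gamma_\infty$ as the amplitude grows from zero to infinity, so that neither constant can be improved. To our knowledge, the two bounds, the monotonicity, and the gain spectrum at full saturation are new.

{\bf Theory.} Consider
\begin{equation}\label{nls}
i\partial_z\psi+\nabla^2\psi+N(|\psi|^2)\psi=0,\qquad N(0)=0,
\end{equation}
with $N$ twice continuously differentiable, and a stripe $\psi=u(x)e^{i\beta z}$ of peak amplitude $u_0=u(0)$. We call the medium {\it self-focusing} if $N$ is nondecreasing and nonconstant on $[0,u_0^2]$, and {\it saturable} if it is also concave there. The latter class contains the Kerr law. It also contains the KLTN model, which is $N(I)=1-(1+I)^{-2}$ after removal of a uniform phase. The profile obeys $u'^2=\beta I-\int_0^I N$ with $I=u^2$, so $\beta$ is the mean of $N$ over $[0,u_0^2]$. Since $\Gamma$ is unchanged by rescaling $\psi$, or by rescaling $(x,y)$ and $z$ together, we use {\it scaled units} in which $u(0)=1$ and $u''(0)=-1$.

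Adding $(p+iq)e^{\lambda z}\cos k_yy$ to $u$ and linearizing gives, with $\kappa=k_y^2>0$,
\begin{equation}\label{lin}
\lambda p=(L_-+\kappa)q,\qquad -\lambda q=(L_++\kappa)p,
\end{equation}
where $L_-=-\partial_x^2+\beta-N(I)$ and $L_+=L_--2IN'(I)$. We recall some standard facts \cite{ZR,KP,LS,VK}. Because $L_-u=0$ and $L_+u'=0$, the operator $L_-$ is nonnegative and $L_+$ has a single negative eigenvalue $-\kappa_c$, with an even eigenfunction. Odd perturbations are stable, so we use even functions and integrate over $x>0$. For $0<\kappa<\kappa_c$ there is exactly one unstable eigenvalue. It is real and simple, and
\begin{equation}\label{var}
\lambda^2(\kappa)=\sup_p\frac{-\langle p,(L_++\kappa)p\rangle}{\langle p,(L_-+\kappa)^{-1}p\rangle}.
\end{equation}
We set $\lambda=0$ for $\kappa\ge\kappa_c$, and $g=\max_\kappa\lambda$. For a trial gain $\Lambda>0$ define
\begin{equation}\label{S}
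S=\langle p,(L_++\kappa)p\rangle+2\Lambda\langle p,q\rangle-\langle q,(L_-+\kappa)q\rangle .
\end{equation}
Maximizing over $q$ and comparing with Eq.~\eqref{var} yields two tests.
\begin{itemize}
\item[(U)] If every $p$ in a dense set admits a $q$ with $S\ge0$, then $\lambda\le\Lambda$.
\item[(L)] If $\sup_qS\le0$ for some $p\ne0$, then $\lambda\ge\Lambda$. If $\sup_qS<0$, then $\lambda>\Lambda$.
\end{itemize}
For $\Lambda=\lambda$ the unstable mode is a stationary point of $S$, at which $S=0$.

{\it Elementary bounds.} Let $\Pi$ be the orthogonal projector on $u$. For $0\le\kappa<\kappa_c$, solve $(L_++\kappa)\zeta=-u$, suppose that $\langle\zeta,u\rangle>0$, and put $B_\kappa=\|u\|^2/\langle\zeta,u\rangle$. We argue as Vakhitov and Kolokolov did \cite{VK}. The form of $L_++\kappa$ is negative on $\zeta$ and has only one negative direction. It is therefore nonnegative on the functions orthogonal to $u$, which are form-orthogonal to $\zeta$. Splitting $p$ accordingly gives
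\begin{equation}\label{rank}
L_++\kappa+B_\kappa\Pi\ge0 .
\end{equation}
Since $\Pi/\kappa\le(L_-+\kappa)^{-1}\le1/\kappa$, Eq.~\eqref{var} implies $\lambda^2\le\kappa B_\kappa$ and, for $\kappa\le\kappa_c$,
\begin{equation}\label{para}
\kappa(\kappa_c-\kappa)\le\lambda^2\le B_0\,\kappa(1-\kappa/\kappa_c).
\end{equation}
The left side uses the ground state of $L_+$ as a trial function. The right side uses a convex combination of $L_++B_0\Pi\ge0$ and $L_++\kappa_c\ge0$. Together they give $\kappa_c/2\le g\le B_0/2$. At $\kappa=0$ we have $\zeta=\partial_\beta u$, so $B_0=2/\partial_\beta\ln\|u\|^2$ is the long-wave coefficient of Ref.~\cite{ZR}.

For the Kerr stripe $u={\rm sech}\,x$ one has $B_0=4$. The even spectrum of $L_+$ is $\{-3\}\cup[1,\infty)$, and the squared normalized overlap of $u$ with the ground state ${\rm sech}^2x$ is $c_0=3\pi^2/32$. Hence $1/B_\kappa\ge c_0/(3-\kappa)-(1-c_0)/(1+\kappa)$, which gives $\lambda^2\le\kappa(3-\kappa)(1+\kappa)/(0.7+\kappa)<2.58$. With $\Delta x=2\ln(1+\sqrt2)$, the Kerr values obey
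\begin{equation}\label{kerr}
3/2\le g_K<\sqrt{2.58},\qquad 4.66<\Gamma_K<5 .
\end{equation}

{\it Comparing two media.} The key step is to compare different media at equal field amplitude, rather than at equal position. Write $u=\cos\theta$ with $0\le\theta<\pi/2$, and let $\rho=d\theta/dx$ and $r=-u'/u=\rho\tan\theta$. The profile equation gives
\begin{equation}\label{rho}
\rho^2=\int_0^1N(1-s+sI)\,ds-\beta,\qquad r^2=\beta-\int_0^1N(sI)\,ds,\qquad \Delta x=2\int_0^{\pi/4}\frac{d\theta}{\rho}.
\end{equation}
In a self-focusing medium, $\rho=1+O(\theta^2)$ is thus nonincreasing in $\theta$ and $r$ is nondecreasing. The Kerr law corresponds to $\rho=\cos\theta$.

Set $p=\rho\,v(\theta)$ and $q=\varphi(\theta)\cos\theta$. The product rule gives $L_+(\rho v)=vL_+\rho-(\rho^3v_\theta)_\theta$. This vanishes for $v=\sin\theta$, because $u'=-\rho\sin\theta$. Therefore
\begin{equation}\label{Lp}
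L_+(\rho v)=-(\rho^3v_\theta)_\theta-(1+3\eta)\rho^3v,\qquad \eta\equiv-\cot\theta\,\rho_\theta/\rho .
\end{equation}
Using also $L_-=(-\partial_x+r)(\partial_x+r)$, we obtain
\begin{equation}\label{Sth}
S=\int_0^{\pi/2}\Big\{\rho^3\big[v_\theta^2-(1+3\eta)v^2\big]+\kappa\rho v^2+2\Lambda v\varphi\cos\theta-\cos^2\theta\Big(\rho\varphi_\theta^2+\frac{\kappa\varphi^2}{\rho}\Big)\Big\}d\theta .
\end{equation}
Now take a second medium, with $\tilde\rho=\sigma\rho$, and keep $v$ and $\varphi$ fixed. With $W=\tilde\rho^3-\rho^3$, the first term changes by
\[
\int\big[W(v_\theta^2-v^2)+W_\theta v^2\cot\theta\big]d\theta=\int W(v_\theta-v\cot\theta)^2d\theta .
\]
The boundary term $Wv^2\cot\theta$ vanishes for $v\in C^1[0,\pi/2]$, since $W=O(\theta^2)$, and the identity extends by density. In terms of $R=u'(p/u')'$ and $Q=q'+rq$, with everything evaluated in the first medium, we get
\begin{equation}\label{diff}
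\tilde S-S=\int\big[(\sigma^3-1)R^2+(\sigma-1)(\kappa p^2-Q^2)+\kappa(1-\sigma^{-1})q^2\big]dx .
\end{equation}

To apply test (L), let $(p,q)$ be the unstable mode of the first medium and let $\Lambda=\lambda$. Keep $v$, but replace $q$ by an arbitrary $\hat q$. By Eq.~\eqref{lin}, the terms of $\tilde S$ that contain $\hat q$ are
\[
\int\big(2Q\hat Q+2\kappa q\hat q-\sigma\hat Q^2-\kappa\hat q^2/\sigma\big)dx\le\int\big(Q^2/\sigma+\kappa\sigma q^2\big)dx .
\]
Also $\langle p,(L_++\kappa)p\rangle=-\int(Q^2+\kappa q^2)dx$. Adding the changes in the $p$ terms from Eq.~\eqref{diff}, we find
\begin{equation}\label{trans}
\sup_{\hat q}\tilde S\le\int(\sigma-1)\Big[(1+\sigma+\sigma^2)R^2+\kappa(p^2+q^2)-\frac{Q^2}{\sigma}\Big]dx .
\end{equation}

{\it The fully saturated spectrum.} The extreme case $\rho\equiv1$ is the profile $u=\cos x$ on $|x|<\pi/2$. It is the linear wave segment that DelRe, D'Ercole and Agranat identified in strongly saturated solitons \cite{DDA}. Equation~\eqref{Sth} then describes $L_\pm=-\partial_x^2-1$ with the edge conditions $p'(\pi/2)=0$ and $q(\pi/2)=0$. For now this is an auxiliary problem, to which all the preceding arguments apply. We show below that it is the true limit.

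For $w=p+iq$, Eq.~\eqref{lin} becomes $w''+\nu^2w=0$ with $\nu^2=1-\kappa+i\lambda$. The solution $w=\cos\nu x/\cos(\nu\pi/2)$ meets both edge conditions if ${\rm Re}[\nu\tan(\nu\pi/2)]=0$. With $\nu=a+ib$, this is the exact dispersion relation
\begin{equation}\label{disp}
b\sinh\pi b=a\sin\pi a,\qquad \kappa=1-a^2+b^2,\qquad \lambda_\infty=2ab .
\end{equation}
Each $a\in(0,1)$ fixes one $b\in(0,a)$, and $\kappa$ sweeps the whole unstable band $0<\kappa<\kappa_c=1$. The maximum lies at $a\simeq0.80$, $b\simeq0.35$. Since $\Delta x=\pi/2$, we define
\begin{equation}\label{Ginf}
g_\infty=\max 2ab\simeq0.5616,\qquad\Gamma_\infty=\frac{\pi^2}{4}\,g_\infty\simeq1.386 .
\end{equation}
At $\kappa=0$ we have $\zeta=(\cos x+x\sin x)/2$, so $B_0=4/3$. Equation~\eqref{para} then gives $\lambda_\infty^2\le\frac43\kappa(1-\kappa)$.

{\it The lower bound.} We need a pointwise estimate on this mode. Its squared modulus is proportional to $\cos^2ax+\sinh^2bx$. The derivative, $b\sinh2bx-a\sin2ax$, is convex on $[0,\pi/2]$ and vanishes at both ends by Eq.~\eqref{disp}. Hence $|w|$ is nonincreasing, and clearly $|w(x)|\ge|w(0)|\cos x$.

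Next, $Q\cos x$ vanishes at both ends and obeys $(Q\cos x)'=(\kappa q-\lambda_\infty p)\cos x$, where
$(\kappa q-\lambda_\infty p)^2\le(\kappa^2+\lambda_\infty^2)|w|^2\le\frac43\kappa|w|^2$. Integrating from either end gives, with $s=\sin x$,
\begin{equation}\label{Qb}
Q^2\le\frac43\kappa|w|^2\min\Big\{\frac{1-s}{1+s},\frac{s^2}{(1-s^2)^2}\Big\}<\frac12\kappa|w|^2\min\{1,\cot x\}
\end{equation}
for $0<x<\pi/2$. For the last step, the first entry is below $3/8$ when $s>5/11$ and the second is below $3/8$ when $s\le5/11$. The first is also at most $\frac14\cot^2x$.

Now take any self-focusing medium. If $\rho(\pi/4)\ge1/2$, the monotonicity of $\rho$ and of $\rho\tan\theta$ gives $\rho\ge\frac12\min\{1,\cot\theta\}$. Apply Eq.~\eqref{trans} with the cosine problem as the first medium, so that $\sigma=\rho\le1$. The bracket is positive by Eq.~\eqref{Qb}, and $\rho<1$ near $\pi/2$. Test (L) gives $\lambda>\lambda_\infty$.

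If instead $\rho(\pi/4)<1/2$, take $v=1$. Then $\langle p,L_+p\rangle=-\pi/2-\int(1-\rho^3)\cot^2\theta\,d\theta\le-\pi/2$, while $\|p\|^2=\int\rho\,d\theta\le3\pi/8$. Hence $\kappa_c\ge4/3$, and $\lambda^2\ge\kappa(\frac43-\kappa)>\lambda_\infty^2$. In both cases
\begin{equation}\label{low}
\lambda(\kappa)>\lambda_\infty(\kappa)\qquad(0<\kappa<1).
\end{equation}
Since $\rho\le1$ implies $\Delta x\ge\pi/2$, this proves $\Gamma>\Gamma_\infty$.

{\it The upper bound.} Let the first medium be Kerr, so that $r=\tanh x$, and let the second be saturable. By Eq.~\eqref{rho}, $\tilde\rho^2$ is concave in $I$. In the variable $t=\sinh^2x=1/I-1$, the function $\sigma^2=(1+t)\tilde\rho^2$ has second derivative $I^3\partial_I^2\tilde\rho^2\le0$. Being positive and concave on $t\ge0$, it is nondecreasing. Thus $h=\sigma-1$ is nonnegative, concave and bounded, with $h(0)=0$, and
\begin{equation}\label{mix}
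h(t)=\int_0^\infty\min\{t,t_1\}\,|h''(t_1)|\,dt_1 .
\end{equation}
Equation~\eqref{diff} gives
\begin{equation}\label{diff2}
\tilde S\ge S+\int h\,(3R^2+\kappa p^2-Q^2)\,dx .
\end{equation}
Given a smooth, compactly supported $p$ and $\Lambda=g_K$, we now construct a $q$ that makes both terms on the right nonnegative.

Put $A=g_K^2/\kappa$. Let $\omega=1$ for $A\le2$, $\omega=4/A-1$ for $2<A<4$, and $\omega=0$ for $A\ge4$. Choose
\[
q=g_K\big[\Pi p/\kappa+\omega(L_-+\kappa)^{-1}(1-\Pi)p\big].
\]
Then $S=\langle p,Mp\rangle$, where
\[
M=L_++\kappa+A\Pi+(2\omega-\omega^2)g_K^2(L_-+\kappa)^{-1}(1-\Pi).
\]
For $\omega=1$, $M\ge0$ by the definition of $g_K$. For $\omega=0$, $M\ge0$ by Eq.~\eqref{rank}. In between, $\omega^2A+4(1-\omega)=A$, and so
\[
M\ge\omega\big[L_++\kappa/\omega+g_K^2(L_-+\kappa/\omega)^{-1}\big]+(1-\omega)\big[L_++4\Pi\big]\ge0 .
\]
The first bracket is nonnegative because the Kerr gain at $\kappa/\omega$ is at most $g_K$.

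We turn to the integral in Eq.~\eqref{diff2}. Multiples of $u$ do not contribute to $Q$, so here we may take $(L_-+\kappa)q=\mu p$ with $\mu=\omega g_K$. Equivalently, $Q'=rQ+\kappa q-\mu p$ with $Q(0)=0$. From $\omega A\le2$ and $g_K\ge3/2$ we get $\mu^2\le2\kappa$ and $\mu\le4\kappa/3$. Hence
\begin{equation}\label{C}
C\equiv\frac{\mu^2}{4\kappa}\le\frac12\min\{1,\kappa\}.
\end{equation}
By Eq.~\eqref{mix}, it suffices to treat the weights $h=\min\{\sinh^2x,\sinh^2x_1\}$.

Let $m=\min\{\cosh^2x,\cosh^2x_1\}$, $\ell=m'/m$, and $T=Q'+(\ell-r)Q$. Differentiating, and substituting $\kappa q=T-\ell Q+\mu p$, gives
\[
\frac1m\big[m(\kappa qQ+rQ^2)\big]'=(\kappa+r')Q^2+T^2+\mu pT+(2r-\ell)(QT+rQ^2).
\]
For $x<x_1$ we have $\ell=2r$, and the right side is at least $\kappa Q^2-\mu^2p^2/4$. For $x>x_1$ we have $\ell=0$ and $2rQT+2r^2Q^2\ge-T^2/2$, so it is at least $\kappa Q^2-\mu^2p^2/2$. The quantity in square brackets vanishes at $0$ and at $\infty$. Therefore
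\[
\int_0^\infty mQ^2dx\le C\int_0^{x_1}mp^2dx+2C\int_{x_1}^\infty mp^2dx .
\]
Write $\xi=r^2$, $\xi_1=\tanh^2x_1$ and $f=p\cosh x$. Since $h\le\xi_1m$, with equality for $x>x_1$, Eq.~\eqref{C} gives
\begin{equation}\label{w1}
\int_0^\infty hQ^2dx\le C\xi_1\int_0^{x_1}f^2dx+\kappa\int_{x_1}^\infty hp^2dx .
\end{equation}

On $x<x_1$ we have $hp^2=\xi f^2$ and $hR^2=(rf'-r'f)^2$. Expand $\int_0^{x_1}(rf'-r'f+\alpha f)^2dx\ge0$ with $\alpha=(\xi_1-\xi)/15$, and integrate by parts. As $\alpha r$ vanishes at both ends,
\[
\int_0^{x_1}hR^2dx\ge\int_0^{x_1}Uf^2dx,\qquad U=(\alpha r)'+2\alpha r'-\alpha^2=\frac{(1-\xi)(3\xi_1-5\xi)}{15}-\alpha^2 .
\]
Moreover,
\[
75\,(6U+2\xi-\xi_1)=15\xi_1(1-\xi_1)+13\xi_1^2-86\xi_1\xi+148\xi^2\ge0,
\]
because $86^2<4\cdot13\cdot148$. Using Eq.~\eqref{C} again,
\begin{equation}\label{w2}
C\xi_1\int_0^{x_1}f^2dx\le C\int_0^{x_1}h(6R^2+2p^2)dx\le\int_0^{x_1}h(3R^2+\kappa p^2)dx .
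\end{equation}

Equations~\eqref{w1} and \eqref{w2} show that the integral in Eq.~\eqref{diff2} is nonnegative. Test (U) then gives $g\le g_K$ for every saturable medium. Since $\sigma\ge1$, its FWHM is at most the Kerr one, and so $\Gamma\le\Gamma_K$. Equality requires $\sigma=1$ for $t\le1$. Concavity and monotonicity then force $\sigma\equiv1$, which is the Kerr law on $[0,u_0^2]$. This completes the proof of Eq.~\eqref{main}.

The simpler choice $q=\Lambda\Pi p/\kappa$ has $Q=0$, so that $\tilde S\ge S$. It shows that the Kerr bounds $\kappa_c\le3$ and $\lambda^2\le4\kappa$ also hold in every saturable medium.

{\it Approach to full saturation.} For KLTN, put $\gamma=1/(1+u_0^2)$ and $\bar\gamma=1-\gamma$. In the original units, $\beta=\bar\gamma$ and $u'^2=\gamma u^2(u_0^2-u^2)/(1+u^2)$ \cite{Falsi} (see also Ref.~\cite{Calvo}). The scaled unit of $\lambda$ and $\kappa$ is therefore $\gamma\bar\gamma$, and
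\begin{equation}\label{PR}
\rho^{-2}=1+\gamma\tan^2\theta .
\end{equation}
The scaled potentials in $L_\pm$ depend continuously on $\gamma\in(0,1]$, uniformly in $x$, so $g$ is continuous too. Since $\gamma=1$ is the Kerr law, $\Gamma\to\Gamma_K$ as $u_0\to0$. The limit $u_0\to\infty$ is singular, and we treat it for any sequence of saturable media with $\rho\to1$ on $[0,\pi/2)$.

In such media $0\le\eta\le1$, because $\rho$ is nonincreasing and $\rho/\cos\theta$ is nondecreasing. Also $\int\eta\,d\theta\to0$, because the variation of $\ln\rho$ tends to zero on compact subintervals. Take unstable modes with $\kappa_n\to\kappa$ and $\lambda_n\to\Lambda>0$, so that $0<\kappa\le3$. Normalize them by $v_n(0)^2+\int\rho^3(\partial_\theta v_n)^2d\theta=1$. As $\rho$ is nonincreasing, the Cauchy--Schwarz inequality gives $\rho^{3/2}|v_n|\le1+\sqrt{\pi/2}$.

On compact subintervals of $[0,\pi/2)$, a subsequence converges uniformly, and weakly in $H^1$, to some $v\in H^1(0,\pi/2)$. By the bound just obtained, $\int(1+3\eta)\rho^3v_n^2\,d\theta\to\int v^2d\theta$. Each $v_n$ makes Eq.~\eqref{Sth}, with trial gain $\lambda_n$, nonpositive for all $\varphi$. The choice $\varphi=0$ shows that $v=0$ would contradict the normalization. For smooth $\varphi$ vanishing near $\pi/2$, lower semicontinuity gives $S\le0$ for $v$ in the cosine problem. The corresponding $q$ are dense among those with $q(\pi/2)=0$, so test (L) gives $\Lambda\le\lambda_\infty(\kappa)$.

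Combined with Eq.~\eqref{low}, this shows that $\lambda\to\lambda_\infty$ uniformly in $\kappa$. Since $\Delta x\to\pi/2$, we conclude that $\Gamma\to\Gamma_\infty$. Both constants in Eq.~\eqref{main} are therefore optimal.

{\it Gain along the existence curve.} Equation~\eqref{PR} gives $\eta=1-\bar\gamma\rho^2$. For $v=\cos^\gamma\theta$, Eq.~\eqref{Lp} then reduces to $L_+p=-(2+\gamma-\bar\gamma\rho^2)p$. Hence $\kappa_c\ge D\equiv1+2\gamma$. In the original units $\|u\|^2=\gamma^{-3/2}\int_0^{\sqrt{\bar\gamma}}\sqrt{1-s^2}\,ds$. Differentiating and returning to scaled units, we find
\[
B_0=\frac{4}{3\bar\gamma+\gamma^{3/2}/J}\le\frac43D,\qquad J=\int_0^1\sqrt{1-\bar\gamma s^2}\,ds\le1 .
\]
The inequality reduces to $3\gamma+\gamma^{3/2}+2\gamma^{5/2}\ge6\gamma^2$, which follows from the inequality of arithmetic and geometric means. Thus $D/2\le g\le2D/3$. In the units of Ref.~\cite{Falsi}, the peak gain $g_{TI}=\gamma\bar\gamma g$ obeys, at every amplitude,
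\begin{equation}\label{closed}
\frac12\,\frac{u_0^2(3+u_0^2)}{(1+u_0^2)^3}\le g_{TI}\le\frac23\,\frac{u_0^2(3+u_0^2)}{(1+u_0^2)^3}.
\end{equation}

To prove monotonicity, consider a most unstable mode. Differentiating the stationary value $S=0$ with respect to $\kappa$ gives $\|p\|=\|q\|$ there. By Eq.~\eqref{var}, $\lambda^2/\kappa$ is the supremum over $p$ of the product of $\max\{0,-\langle p,(L_++\kappa)p\rangle\}$ and $1/\langle p,\kappa(L_-+\kappa)^{-1}p\rangle$. Both factors are nonnegative, nonincreasing and convex in $\kappa$, so $\lambda^2/\kappa$ is convex. Its tangent at the peak takes the value $2g^2/\kappa$ at the origin. Hence $2g^2/\kappa\le B_0$, and
\begin{equation}\label{peak}
g^2\le\tfrac23D\kappa,\qquad\kappa\ge\tfrac34g\ge\tfrac38D .
\end{equation}
Taking the squared norm of the first of Eqs.~\eqref{lin}, and using $r'\ge0$ and $r^2\le1/\gamma$, we have
\begin{equation}\label{sq}
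(g^2-\kappa^2)\|p\|^2=\int\big[Q'^2+(r^2+r'+2\kappa)Q^2\big]dx\ge(1+2\kappa\gamma)\int r^2Q^2dx .
\end{equation}
By Eq.~\eqref{peak}, $g^2-\kappa^2\le\frac7{16}g^2\le\frac7{24}D\kappa$ and $1+2\kappa\gamma\ge1+\frac34\gamma D\ge\frac23D$. Therefore
\begin{equation}\label{m1}
\int r^2Q^2dx\le\tfrac7{16}\kappa\|p\|^2 .
\end{equation}

On the other hand, $rR=rp'+(r^2-r')p$. For constant $\alpha$, expanding $\int(rR+\alpha p)^2dx\ge0$ gives $\int r^2R^2dx\ge\int(3\alpha r'-2\alpha r^2-\alpha^2)p^2dx$. Equation~\eqref{PR} implies $r'+r^2=1+\bar\gamma r^2(2-\gamma r^2)\ge1$. With $\alpha=\kappa/15$ and $\kappa\le3$ we obtain
\begin{equation}\label{m2}
\int r^2(3R^2+\kappa p^2)dx\ge\Big(\frac{3\kappa}5-\frac{\kappa^2}{75}\Big)\|p\|^2\ge\tfrac{14}{25}\kappa\|p\|^2 .
\end{equation}

Now change $\gamma$ to $\gamma+\epsilon$, so that $\sigma=(1+\epsilon r^2)^{-1/2}$. The right side of Eq.~\eqref{trans} becomes
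\[
-\frac\epsilon2\int r^2\big[3R^2+\kappa(p^2+q^2)-Q^2\big]dx+O(\epsilon^2).
\]
Since $14/25>7/16$, Eqs.~\eqref{m1} and \eqref{m2} make this negative for small $\epsilon>0$. By test (L) and continuity, $g$ is strictly increasing in $\gamma$. So is the scaled FWHM, by Eqs.~\eqref{rho} and \eqref{PR}. Hence $\Gamma$ is strictly decreasing in $u_0$.

{\bf Comparison with experiment.} We use only the published parameters of Ref.~\cite{Falsi}. There the gain length $Z_g$ is the distance over which the fastest mode grows by $e^8$. The longitudinal and transverse units obey $Z_{nl}/X_0^2=2k_0n_1$, with $k_0$ the vacuum wavenumber and $n_1$ the linear index. For a stripe of physical FWHM $\Delta X$, Eq.~\eqref{main} gives
\begin{equation}\label{Zg}
Z_g=\frac{16k_0n_1\Delta X^2}{\Gamma},\qquad 3.2<\frac{Z_g}{k_0n_1\Delta X^2}<11.6 .
\end{equation}
These limits involve neither the bias field, nor the electro-optic coefficient, nor the background intensity.

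For a wavelength of $532$ nm, $n_1=2.3$ and $\Delta X=12.7\,\mu$m, the gain length lies between $14$ and $51$ mm. The crystal is $2.5$ mm long, which accounts for the absence of break-up at every amplitude. In a sample of this length, growth by $e^8$ is impossible for $\Delta X>5.4\,\mu$m and unavoidable for $\Delta X<2.8\,\mu$m, whatever the saturation law. As a further check, Eqs.~\eqref{peak} and \eqref{sq} give $\frac34g_{TI}\le k_y^2\le g_{TI}$ at the peak. For $u_0=0.21$, Eq.~\eqref{closed} then yields $0.21<k_y<0.29$, in agreement with the numerical value $0.24$ of Ref.~\cite{Falsi}.

{\bf Discussion.} Equation~\eqref{closed} reproduces the fall of the gain at both ends of the existence curve found in Ref.~\cite{Falsi}. Equation~\eqref{main} shows that the gain vanishes there only because the soliton broadens. At fixed physical width the Kerr limit is the worst case, and the total benefit of saturation is $\Gamma_K/\Gamma_\infty$, a factor between $3.3$ and $3.7$.

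For $\Delta X=10\,\mu$m, the unstable mode grows by less than $e^{2.4}$ over the crystal. The break-up reported at this width therefore requires a large seed or an effect other than modal growth on a stationary stripe of Eq.~\eqref{nls}. This supports the suggestion of Ref.~\cite{Falsi} that it sets in before the soliton has formed. No other concave response could account for it.

The spectrum \eqref{disp} is not specific to KLTN. Writing $N=1-dE/dI$ with $E(0)=0$, and $I_0=u_0^2$, one has
\[
\rho^2=\frac{E(I_0\cos^2\theta)-E(I_0)\cos^2\theta}{[E(I_0)-I_0E'(I_0)]\sin^2\theta}.
\]
This tends to $1$ as $I_0\to\infty$ for the linear electro-optic screening model \cite{Kos}, where $E=\ln(1+I)$, and for the ponderomotive model \cite{Camp}, where $E=1-e^{-I}$. Both therefore approach Eq.~\eqref{disp}. Concavity cannot be dropped from the upper bound: the quintic stripe $u={\rm sech}^{1/2}2x$ has $\kappa_c=8$ and $\Delta x=\cosh^{-1}2$, so Eq.~\eqref{para} gives $\Gamma>6.9$.

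Our results concern the linear gain of coherent stripes in local media, the setting in which the experiment was analyzed. They do not cover the nonlinear stage of break-up, partial incoherence \cite{Anast}, or the anisotropic nonlocal part of the PR response \cite{Motzek}. The constant $\Gamma_K$ is identified exactly as the Kerr value, but we have only enclosed it, in Eq.~\eqref{kerr}.

{\bf Conclusions.} We have determined the full range of the TI gain of a stripe soliton of given width in saturable media. The Kerr law gives the maximum. The infimum, which bounds all local self-focusing media, is given by the exact dispersion relation of the fully saturated stripe. The KLTN soliton family connects the two monotonically, so that a single crystal can in principle scan the whole range through its background illumination. At fixed width, wavelength and linear index, a gain length beyond Eq.~\eqref{Zg} requires an ingredient other than local self-focusing, such as nonlocality, incoherence, a lattice, or a defocusing response at high intensity.

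\end{document}
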